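\documentclass[10pt]{iopart}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\title[Minimum photon scattering for detecting single atoms]{Minimum photon scattering for detecting single atoms using photonic bandgap cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many photons an atom must scatter to be detected with a lossy cavity. For false alarm probability $\alpha$ and detection probability $D>\alpha$, the mean number of spontaneous emissions is at least $2N_0(\sqrt{D}-\sqrt{\alpha})^2/(1-\alpha)$, where $N_0$ is the critical atom number formed with the intrinsic cavity loss. The bound holds at any drive strength, for any level structure and atomic motion, and for nonclassical probes with feedback. Single-photon reflection attains it when $\alpha=0$ or when $D$ is below an explicit threshold. In the strong coupling regime this threshold is close to one, and above it we find the minimum to within $10\sqrt{\alpha}N_0^3$. With the full cesium D2 manifold included, a photonic bandgap cavity can approach error-free detection with $1.6\times10^{-4}$ scattered photons, within 0.1\% of the limit.
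\end{abstract}
\pacs{42.50.Ct, 42.50.Pq, 03.65.Ta, 42.70.Qs}

\section{Introduction}

An atom detector is most useful when the atom can be used again afterwards. Spontaneous emission heats the atom and scrambles its internal state, so the number of scattered photons is a natural measure of the cost of an optical detection. Cavity quantum electrodynamics (QED) offers a way to lower this cost~\cite{Horak,Poldy}. The relevant parameter is the critical atom number, $N_0=2\gamma\kappa/g^2$, where $g$ is the atom-cavity coupling and $\gamma$ and $\kappa$ are the decay rates of the atomic dipole and the cavity field.

Lev \etal~\cite{Lev} proposed detecting cesium atoms with a photonic bandgap (PBG) cavity having $N_0\approx10^{-4}$. Their two-level calculation predicted a change of $10^5$ to $10^6$ output photons during a 10~$\mu$s transit, and they left the hyperfine structure and the atomic motion for later work. Experiments have since detected single atoms with photonic crystal cavities~\cite{Tiecke} and achieved fast, high-fidelity readout with fiber cavities~\cite{Gehr,Wang}. Volz \etal~\cite{Volz} reached an error below 10\% with fewer than 0.2 scattered photons. For coherent pulses they found an error that falls exponentially with the number of scattered photons.

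The known limits on this cost each cover a restricted class of measurements. Hope and Close~\cite{Hope} treated arbitrary level schemes probed in a single pass by classical light, and named nonclassical light and multi-pass interferometry as possible ways around their result. Interaction-free measurement~\cite{EV,Kwiat} shows that there is no limit in a lossless apparatus, and the effect of loss has been worked out for particular designs~\cite{Wildfeuer}. Mitchison, Massar and Pironio~\cite{MMP} allowed any protocol, but their objects are linear and memoryless, and their cost includes the photons lost under both hypotheses. Nadarloo and Gholami Ahangaran~\cite{Nadarloo} recently found the least error with which one incident photon can read an emitter in a passive linear structure. None of these results bounds the scattering from a saturable atom in a lossy cavity under general quantum control.

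This paper gives such a bound and shows that it is sharp. One consequence is an operational meaning for the critical atom number: error-free detection costs $2N_0$ scattered photons, and no probe state, drive strength or feedback can reduce that cost. We also show that the hyperfine structure of cesium does not prevent the cavity of reference~\cite{Lev} from approaching this limit. All results are analytic.

\section{Multilevel atoms and lossy cavities}\label{model}

Throughout, $\kappa$ is the \emph{intrinsic} decay rate of the cavity field, as in the internal cooperativity of reference~\cite{Goto}. Coupling to a fiber is counted as part of the measurement. We write $C=g^2/\kappa\gamma=2/N_0$ and set $\hbar=1$. In the rotating-wave and Markov approximations, the empty cavity evolves under
\be
{\cal L}\rho=-i\theta[a^\dagger a,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a).
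\ee
When the atom is present,
\bea
\dot\rho&=&{\cal L}\rho-i[H_A+H_{int},\rho]+\sum_j\left(L_j\rho L_j^\dagger-\frac12\{L_j^\dagger L_j,\rho\}\right),\label{ME}\\
H_{int}&=&i(a^\dagger G-G^\dagger a).
\eea
The operators $H_A$, $G$ and $L_j$ act on the internal and motional states of the atom. The Hamiltonian $H_A$ is arbitrary. It may contain hyperfine and Zeeman terms, kinetic energy, trapping and Casimir-Polder potentials, and lasers applied from the side. The coupling $G$ contains the mode function and the dipole matrix elements, and the $L_j$ describe spontaneous emission with recoil. We assume only that
\be\label{assume}
\sum_jL_j^\dagger L_j=2\gamma P,\qquad G^\dagger G\le g^2P,
\ee
where $P$ projects onto the excited states. The mean number of scattered photons, given that the atom is present, is
\be
m=2\gamma\int\langle P\rangle\,dt.
\ee

By the \emph{apparatus} we mean the cavity mode together with any auxiliary quantum systems and a classical record. A \emph{protocol} prepares the apparatus, independently of the atom, and then alternates free evolution with arbitrary quantum operations on the apparatus. Between operations, $H_A$ may depend on the record. The last operation writes ``present'' or ``absent''. The photons lost at rate $2\kappa$ and those scattered by the atom are not observed.

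As is usual for a master equation, we truncate the Fock space. The bounds below do not depend on the cutoff and are continuous in $\alpha$ and $D$, so they also hold for limits of protocols. These limits include continuous coupling to a fiber, intracavity squeezing, continuous feedback and random stopping times.

Let $\alpha$ and $D$ be the probabilities of the answer ``present'' without and with the atom, with $\alpha<D$. Our main result is that \emph{every protocol obeys}
\be\label{main}
\frac{m}{2N_0}\ge\frac{(\sqrt D-\sqrt\alpha)^2}{1-\alpha}.
\ee
\emph{If $N_0\le1/2$, every protocol also obeys}
\be\label{second}
\frac{m}{2N_0}\ge W-(1-D)-5\sqrt\alpha N_0^2,\qquad
W=\frac{1-\alpha}{[1+\sqrt\alpha/(1+N_0)]^2}.
\ee
\emph{For a resonant two-level atom at rest, equation~(\ref{main}) is attained for $D\le D_*$, where}
\be\label{Dstar}
\sqrt{D_*}=1-\frac{N_0(1-\sqrt\alpha)}{1+\sqrt\alpha+N_0},
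\ee
\emph{and $m/2N_0=W-(1-D)$ is attained for $D\ge D_*$.} Here ``attained'' means approached to any accuracy in $\alpha$, $D$ and $m$ by using long pulses and ideal detectors. For $\alpha=0$ the minimum is therefore exactly $2N_0D$, for all $D$ and all $N_0$.

For numerical examples we use the parameters of reference~\cite{Lev}, $[g,\kappa,\gamma]/2\pi=[17\mbox{ GHz},4.4\mbox{ GHz},2.6\mbox{ MHz}]$, and regard the quoted $\kappa$ as intrinsic. These values give $2N_0=1.58\times10^{-4}$. The last term in equation~(\ref{second}) is then smaller than $4\times10^{-8}$.

\section{Proposed measurement}\label{proposal}

Single photons are reflected from the cavity through a coupler that adds a field decay rate $\kappa_e=u\kappa$. The atom is at rest in a ground eigenstate $\phi$. Let $H_g$ and $H_e$ be the ground and excited parts of $H_A$, in the frame of the cavity and with $H_g\phi=0$. A photon detuned by $\omega$ from the cavity produces an amplitude $A$ for the photon to be in the cavity and an amplitude $E$ for the atom to be excited. Both are vectors in the atomic state space. With one excitation the input-output equations~\cite{Gardiner} are exactly linear:
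\bea
(\kappa+\kappa_e+iH_g-i\omega)A&=&GE+\sqrt{2\kappa_e}\,\phi,\label{A}\\
(\gamma+iH_e-i\omega)E&=&-G^\dagger A.\label{E}
\eea
The reflected amplitude is $O=\phi-\sqrt{2\kappa_e}A$. The photon returns with probability $\|O\|^2$ and is scattered with probability $m_1=2\gamma\|E\|^2$. For a pulse these probabilities are averaged over the spectrum, so for long pulses we may set $\omega=0$.

For a resonant two-level atom, put $B=C/(1+C+u)$. The reflection amplitudes without and with the atom, and the scattering probability, are
\be\label{r}
r_0=\frac{1-u}{1+u},\qquad r_1=r_0+\frac{2uB}{1+u},\qquad m_1=2N_0uB^2.
\ee

\emph{No false alarms.} At critical coupling, $u=1$, the empty cavity reflects nothing. We send photons one at a time and answer ``present'' at the first reflection. This null measurement is the resonator form of interaction-free measurement~\cite{Paul,Karlsson}, combined with adaptive stopping~\cite{Hume}. Each photon returns with probability $r_1^2=(1+N_0)^{-2}$ and is scattered with probability $2N_0r_1^2$. Summing over the photons sent gives $m=2N_0D$. Any $D<1$ can be reached by choosing, possibly at random, when to give up. The procedure requires no knowledge of $g$. A detector of efficiency $\eta$ raises its cost to $2N_0D/\eta$.

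\emph{False alarms allowed, $D\le D_*$.} Write $q=\sqrt\alpha$ and define $k>0$ by $\sqrt D=q+k(1-q^2)$. The right side of equation~(\ref{main}) is then $k^2(1-q^2)$, and $D\le D_*$ is equivalent to $k\le k_*=1/(1+q+N_0)$. We split one photon between the cavity, with amplitude $s$, and a reference arm. The settings are
\be
u=\frac{1-kq(2+N_0)}{1+kqN_0},\qquad
s^2=\frac{k^2(1-q^2)(1+N_0)^2}{(1-kq)^2-k^2q^2(1+N_0)^2}.
\ee
For $k\le k_*$ they satisfy $0<u\le1$ and $0<s\le1$. They give $B=(1+kqN_0)/(1+N_0)$, and hence
\be\label{cond}
(1-u)B=2kq,\qquad s^2uB^2=k^2(1-q^2).
\ee
The outgoing amplitudes in the two arms are $\psi_j=(sr_j,\sqrt{1-s^2})$ for $j=0,1$. Define
\be
\chi=q\psi_0+\frac{\psi_1-\psi_0}{k}=\left(\frac{sB(1+u)}{2k},\;q\sqrt{1-s^2}\right).
\ee
Equation~(\ref{cond}) gives $\chi\cdot\psi_0=q$ and $\chi\cdot(\psi_1-\psi_0)=k(1-q^2)$, so that $\chi\cdot\chi=1$. A beam splitter can therefore direct the mode $\chi$ onto a photon counter. The counter clicks with probability $\alpha$ without the atom and $D$ with it. The cost is $s^2m_1=2N_0k^2(1-q^2)$, which is equality in equation~(\ref{main}).

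At $D=D_*$ we have $s=1$ and $u=(1-q)/(1+q)$. The measurement then reduces to reflection from an undercoupled cavity, the arrangement found in reference~\cite{Nadarloo} to minimize the error of one-photon readout.

\emph{False alarms allowed, $D\ge D_*$.} We first perform the measurement for $D_*$. If there is no click, we switch to critical coupling and continue with the null measurement. This adds no false alarms and costs $2N_0(D-D_*)$. Since $1-D_*=k_*^2(1-q^2)N_0(2+N_0)$, the total is
\be
\frac{m}{2N_0}=k_*^2(1-q^2)+D-D_*=W-(1-D),
\ee
as claimed.

The pulses need not be very long. For $u=1$, equations~(\ref{A}) and~(\ref{E}) give a false alarm probability $\omega^2/(\omega^2+4\kappa^2)$. With the atom present, the probabilities of scattering and of cavity loss are $4\kappa\gamma g^2/{\cal N}$ and $4\kappa^2(\gamma^2+\omega^2)/{\cal N}$, where ${\cal N}=|(2\kappa-i\omega)(\gamma-i\omega)+g^2|^2$. Consider one Gaussian photon of rms duration 0.9~ns, whose rms bandwidth is $2\pi\cdot88$~MHz. It gives $\alpha\approx1.0\times10^{-4}$, $1-D\approx1.7\times10^{-4}$ and $m\approx1.6\times10^{-4}$. This cost is about 2\% above the bound~(\ref{main}).

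\section{Limits of single atom detectability}\label{limits}

To prove the lower bounds we follow the final answer backwards in time through the \emph{empty} apparatus. Let $Q(t)$ be the operator whose expectation is the probability of eventually answering ``present'', starting from a given apparatus state at time $t$ with no atom. This is the effect operator of reference~\cite{Gammelmark}. It satisfies $0\le Q\le1$ and is block diagonal in the classical record. Before the preparation, $Q$ is the number $\alpha$. At the final time $T$, it is the projector onto the answer ``present''. During free evolution $\dot Q=-{\cal L}^*Q$, and across an operation $\Phi$ we have $Q(t^-)=\Phi^*Q(t^+)$, where the star denotes the Heisenberg picture.

For $\lambda>0$, define
\be
M=Q+\lambda,\qquad R=M^{-1}.
\ee
We will track the expectation $\langle R\rangle$ in the state \emph{with} the atom. The idea is to balance the coupling to the atom against the cavity loss. A similar balance underlies the bounds on adaptive parameter estimation in references~\cite{DD,Zhou}. Using the resolvent $R$ gives a bound at finite error that involves only the excitation of the atom.

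\emph{Operations cannot lower $\langle R\rangle$.} The block matrix with diagonal entries $M$ and $R$ and off-diagonal entries $1$ is positive. Applying the unital completely positive map $\Phi^*$ and taking the Schur complement gives Choi's inequality~\cite{Choi}, $\Phi^*(R)\ge[\Phi^*(M)]^{-1}$. The expectations of the two sides, in the state just before the operation, are $\langle R\rangle(t^+)$ and $\langle R\rangle(t^-)$.

\emph{Free evolution lowers $\langle R\rangle$ only while the atom is excited.} The terms of equation~(\ref{ME}) that act on the atom alone leave $\langle R\rangle$ unchanged. This remains true when $H_A$ depends on the record, because $R$ is block diagonal. An unbounded $H_A$ is removed by passing to its interaction picture, which preserves the relations~(\ref{assume}). Since $\dot R=R({\cal L}^*M)R$,
\be
\frac{d\langle R\rangle}{dt}=\left\langle {\cal L}^*R+R({\cal L}^*M)R+i[H_{int},R]\right\rangle.
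\ee
Set $K=Ra-aR$. The terms containing $\theta$ cancel, and $RM=1$ gives
\bea
{\cal L}^*R+R({\cal L}^*M)R&=&2\kappa\,(a^\dagger Ra-a^\dagger aR-Ra^\dagger a+Ra^\dagger MaR)\nonumber\\
&=&2\kappa K^\dagger MK,\\
i[H_{int},R]&=&-K^\dagger G-G^\dagger K.
\eea
Completing the square, we find
\be\label{square}
\frac{d\langle R\rangle}{dt}=\frac{1}{2\kappa}\left\langle(2\kappa K-RG)^\dagger M(2\kappa K-RG)-G^\dagger RG\right\rangle.
\ee
The first term is nonnegative. Since $R$ and $G$ act on different systems, equation~(\ref{assume}) gives $G^\dagger RG\le g^2PR$. Thus
\be\label{key}
\frac{d\langle\lambda R\rangle}{dt}\ge-\frac{g^2}{2\kappa}\langle P\lambda R\rangle\ge-\frac{g^2}{2\kappa}\langle P\rangle=-\frac{\dot m}{2N_0},
\ee
where we used $\lambda R\le1$. No assumption has been made about the state of the field or the saturation of the atom.

Initially $\langle\lambda R\rangle=1-\alpha/(\alpha+\lambda)$, and finally $\langle\lambda R\rangle=1-D/(1+\lambda)$. Integrating over the protocol therefore gives
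\be\label{family}
\frac{m}{2N_0}\ge\frac{D}{1+\lambda}-\frac{\alpha}{\alpha+\lambda}\qquad\mbox{for all }\lambda>0.
\ee
For $\alpha>0$, choose $\lambda$ so that $(\alpha+\lambda)/(1+\lambda)=\sqrt{\alpha/D}$. This is possible because $\alpha<\sqrt{\alpha/D}<1$. The right side then equals $(\sqrt D-\sqrt\alpha)^2/(1-\alpha)$. For $\alpha=0$, let $\lambda\to0$. This proves equation~(\ref{main}).

If there are several modes with independent losses $\kappa_n$ and couplings $G_n$, each contributes its own square to equation~(\ref{square}). The bound then holds with $g^2/\kappa$ replaced by $\|\sum_nG_n^\dagger G_n/\kappa_n\|$.

\emph{The bound near $D=1$.} Here the protocol must also find atoms that have already scattered a photon, and we treat these separately. Equation~(\ref{second}) coincides with equation~(\ref{main}) for $\alpha=0$, so assume $q=\sqrt\alpha>0$. Let $\nu=2N_0\le1$, and define
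\be
f_\lambda(y)=\frac{\lambda}{y+\lambda}-\frac{\lambda}{1+\lambda},\qquad
\mu=\nu\lambda,\qquad
c=\frac{1+\nu/(1+\mu)}{1+\nu/(1+\lambda)}\ge1.
\ee
Write $\rho=\rho'+\rho''$, where $\rho'$ is the part with no spontaneous emission so far, and consider
\be
J={\rm Tr}\,[\rho'cf_\lambda(Q)]+{\rm Tr}\,[\rho''f_\mu(Q)].
\ee
As before, operations cannot lower $J$. During free evolution, the first inequality in equation~(\ref{key}) applies to each part. In addition, emission transfers weight from $\rho'$ to $\rho''$ through the operator $2\gamma P=\nu(g^2/2\kappa)P$. Hence
\bea
\dot J&\ge&-\frac{g^2}{2\kappa}\left({\rm Tr}\,[\rho'PF(Q)]+{\rm Tr}\,[\rho''P]\right),\\
F(y)&=&\frac{c\lambda}{y+\lambda}+\nu\,[cf_\lambda(y)-f_\mu(y)].
\eea
The choice of $c$ makes $F(0)=1$. For $y\ge0$,
\be
1-F(y)=\frac{(1+\nu)cy}{y+\lambda}-\frac{\nu y}{y+\mu}\ge0,
\ee
because $(1+\nu)c\,(y+\mu)\ge y+\nu\lambda\ge\nu(y+\lambda)$. It follows that $\dot J\ge-\dot m/\nu$.

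Both $cf_\lambda$ and $f_\mu$ vanish at $y=1$ and are at most $1$ at $y=0$, so $J(T)\le1-D$. Therefore $m/\nu+1-D\ge cf_\lambda(\alpha)$. We now take $\lambda=q\tau$, with $\tau=\sqrt{1+\nu}$. Using $1+\nu/(1+\mu)\ge\tau^2-\nu\mu\ge\tau^2(1-\nu^2q)$, we obtain
\be
cf_\lambda(\alpha)=\frac{[1+\nu/(1+\mu)](1-\alpha)}{(\tau+q)^2}\ge\frac{(1-4qN_0^2)(1-\alpha)}{(1+q/\tau)^2}.
\ee
Finally, $1/\tau\le1/(1+N_0)+N_0^2/2$, so the last expression is at least $(1-4qN_0^2)(1-qN_0^2)W\ge W-5qN_0^2$. This proves equation~(\ref{second}).

\emph{Average error.} Experiments usually quote $\epsilon=(\alpha+1-D)/2$. Suppose $0<\epsilon\le(3-\sqrt5)/4\approx0.19$, and put $\lambda=\sqrt{2\epsilon}$ in equation~(\ref{family}). At fixed $\epsilon$, the derivative of the right side with respect to $\alpha$ is $1/(1+\lambda)-\lambda/(\alpha+\lambda)^2$. This is nonpositive for $0\le\alpha\le2\epsilon$, since $\lambda(1+\lambda)\le1$. The right side is thus smallest at $\alpha=2\epsilon$ and $D=1$, and
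\be\label{average}
m\ge2N_0\,\frac{1-\sqrt{2\epsilon}}{1+\sqrt{2\epsilon}}.
\ee
The measurement of section~\ref{proposal} with these values of $\alpha$ and $D$ exceeds this by a factor of at most $(1+N_0\sqrt{2\epsilon})^2$.

For comparison, consider a weak resonant coherent pulse of fixed length. Equation~(\ref{r}) gives $(r_1-r_0)^2\le m_1/2N_0$, so the squared overlap of the two reflected states is at least $e^{-m/2N_0}$. The Helstrom bound~\cite{Helstrom} requires $4\epsilon(1-\epsilon)$ to be at least this squared overlap. Such a pulse therefore needs $m\ge2N_0\ln[1/(4\epsilon(1-\epsilon))]$, which is twelve times the optimum at $\epsilon=10^{-6}$ and diverges as $\epsilon\to0$.

\emph{The cesium D2 manifold.} In a PBG cavity $g$ exceeds the hyperfine splittings, so the atom is not a two-level system~\cite{Lev,Birnbaum}. The lower bounds already cover this case. We now show that the null measurement still comes close to them, for an atom at rest in a linearly polarized mode.

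Quantize along the polarization. The mode couples $|J=1/2,m_J\rangle$ to $|J'=3/2,m_J\rangle$ with the same strength for $m_J=\pm1/2$, and it does not act on the nuclear spin. Thus $GG^\dagger=g^2$ on the whole ground manifold, and $U=G^\dagger/g$ is an isometry. Write $H_e=\Delta+V$, where $\Delta$ is the detuning of the center of the excited manifold and $\|V\|\le v$. For $u=1$ and $\omega=0$, eliminating $A$ from equations~(\ref{A}) and~(\ref{E}) gives
\bea
O&=&-\sqrt{2\kappa}\,(2\kappa+iH_g)^{-1}GE,\label{out}\\
(Z+iV)E&=&-\frac{g}{\sqrt{2\kappa}}\,U\phi,\label{ZE}\\
Z&=&\gamma+i\Delta+g^2U(2\kappa+iH_g)^{-1}U^\dagger.
\eea
The operator $Z$ is normal, and $U\phi$ is an eigenvector with eigenvalue $z=\gamma+i\Delta+g^2/2\kappa$. Every eigenvalue of $Z$ has modulus at least
\be
d=\min\left\{|\Delta|,\;\frac{2\kappa g^2}{4\kappa^2+\omega_{hf}^2}\right\},
\ee
where $\omega_{hf}$ is the ground-state splitting. Assume $v<d$.

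Decompose $E=xU\phi+E_\perp$. The part of equation~(\ref{ZE}) orthogonal to $U\phi$ gives $d\|E_\perp\|\le v\|E\|$, and so $\|E\|^2\le|x|^2/(1-v^2/d^2)$. The component of equation~(\ref{out}) along $\phi$ shows that the return probability $p=\|O\|^2$ is at least $g^2|x|^2/2\kappa$. The component of equation~(\ref{ZE}) along $U\phi$ gives $g/\sqrt{2\kappa}\le|z||x|+v\|E\|$. Together these imply
\be\label{Cs}
m_1\le\frac{2N_0\,p}{1-v^2/d^2},\qquad
p\ge\left(\frac{g^2/2\kappa}{|z|+v/\sqrt{1-v^2/d^2}}\right)^2.
\ee

For cesium, $\omega_{hf}=2\pi\cdot9.19$~GHz, and the excited hyperfine levels span 604~MHz, so $v=2\pi\cdot302$~MHz~\cite{Steck}. Tune the cavity and probe 10~GHz below the center of the lines from $F=4$. Then $\Delta/2\pi=10$~GHz for an atom in $F=4$ and 19.2~GHz for an atom in $F=3$. In both cases $d\ge2\pi\cdot10$~GHz, which gives $v^2/d^2<9.2\times10^{-4}$ and $p>1/2$. These inequalities also hold if 17~GHz is read as the cycling-transition coupling, in which case $g^2$ is smaller by a factor $2/3$ and $N_0$ is correspondingly larger.

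For long pulses, coherences between ground states of different energy do not affect $p$ or $m_1$. The inequalities therefore hold for every state of the ground manifold, including any state left by an earlier photon. Summing over the photons sent, the null measurement with at most $n$ photons has
\be
\alpha=0,\qquad 1-D\le2^{-n},\qquad m\le1.001\times2N_0D,
\ee
with no optical pumping or other preparation of the atom. By equation~(\ref{main}), no protocol can improve on this cost by more than 0.1\%.

\section{Conclusion}

The intrinsic loss of a cavity sets the least number of photons that an atom must scatter in order to be detected. For error-free detection this number is $2N_0$, and equations~(\ref{main}) and~(\ref{second}) give the saving that errors allow. Squeezed light, strong driving, auxiliary levels and feedback cannot beat these bounds. A critically coupled PBG cavity comes within 0.1\% of the error-free limit for a cesium atom with its full hyperfine structure.

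The lower bounds include quantized motion, but we have shown attainment only for an atom at rest. At the velocity considered in reference~\cite{Lev} an atom moves 25~pm per nanosecond, so we expect the corrections to be small, although we have not bounded them. The exact minimum for $\alpha>0$ and $D>D_*$ also remains open. Under strong coupling it is fixed here to within $10\sqrt\alpha N_0^3$, while for weakly coupled cavities the gap between our bound and our protocol can be substantial.

\end{document}
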